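\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{case}{Case}

\DeclareMathOperator{\pin}{pin}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\MD}{MD}
\newcommand{\Sym}{\mathcal S}
\newcommand{\Herm}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\hcI}{\mathrm{h}\mathcal I}
\newcommand{\cE}{\mathcal E}

\title{The Inverse Inertia Problem for Forests:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

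\begin{abstract}
For a graph $G$, let $\Sym(G)$ consist of the real symmetric matrices
whose off-diagonal zero pattern is that of the adjacency matrix of $G$.
Barrett, Hall, and Loewy described a set of ``elementary'' inertias that
always occur in $\Sym(G)$, and proved that no others occur if and only if
$G$ is a forest. We give a short, self-contained proof of their theorem.
The main step is an induction in which Gaussian elimination at a leaf
builds a set of vertices certifying that the inertia is elementary. No
cut-vertex formula is needed.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices. We write $\Herm(G)$ for
the set of Hermitian matrices $A=[a_{ij}]$, indexed by $V$, in which an
off-diagonal entry $a_{ij}$ is nonzero exactly when $ij\in E$. The
diagonal is unrestricted. The real matrices in $\Herm(G)$ form the set
$\Sym(G)$.

To describe all spectra that occur in $\Sym(G)$ is the inverse eigenvalue
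problem for $G$, which is hard even for trees. To find the least rank
that occurs is the minimum rank problem, which Johnson and Leal
Duarte~\cite{JD} solved for trees; see~\cite{FH} for a survey. Barrett,
Hall, and Loewy~\cite{BHL} introduced an intermediate problem, in which
one prescribes only the signs of the eigenvalues.

\begin{definition}
For a Hermitian matrix $A$, let $\pi(A)$, $\nu(A)$, and $\delta(A)$ count
its positive, negative, and zero eigenvalues, with multiplicity. These
three numbers form the \textit{inertia} of $A$, and
$\pin(A)=(\pi(A),\nu(A))$ is its \textit{partial inertia}. We put
\[
\cI(G)=\{\pin(A):A\in\Sym(G)\},\qquad
\hcI(G)=\{\pin(A):A\in\Herm(G)\}.
\]
\end{definition}

\begin{question}[Inverse Inertia Problem]
What are the sets $\cI(G)$ and $\hcI(G)$?
\end{question}

For a forest, the answer depends on how many pieces can be produced by
deleting a given number of vertices.

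\begin{definition}[\cite{BHL}]
For $0\le k\le n$, the \textit{maximal disconnection} $\MD_k(G)$ is the
largest number of components of a graph obtained from $G$ by deleting
$k$ vertices. A pair of integers $(r,s)$ is an \textit{elementary
inertia} of $G$ if there is a $k\in\{0,\ldots,n\}$ with
\[
k\le\min\{r,s\}\qquad\text{and}\qquad n-\MD_k(G)+k\le r+s\le n .
\]
The set of elementary inertias of $G$ is denoted $\cE(G)$.
\end{definition}

Two lemmas of~\cite{BHL} produce matrices with prescribed inertia for an
arbitrary graph. We state the second in the form that it takes once it is
combined with the first.

\begin{lemma}[Northeast Lemma]
\label{L_NE}
Let $A\in\Herm(G)$, and let $r\ge\pi(A)$ and $s\ge\nu(A)$ be integers
with $r+s\le n$. Then $\pin(A+D)=(r,s)$ for some real diagonal
matrix~$D$.
\end{lemma}

\begin{lemma}[Stars and Stripes Lemma]
\label{L_SS}
Every graph $G$ satisfies $\cE(G)\subseteq\cI(G)$.
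\end{lemma}

The main theorem of~\cite{BHL} determines when this inclusion is an
equality.

\begin{theorem}[Barrett, Hall, Loewy]
\label{Th_main}
\leavevmode
\begin{enumerate}
\item If $F$ is a forest, then $\pin(A)\in\cE(F)$ for every
$A\in\Herm(F)$, and in particular for every $A\in\Sym(F)$.
\item If $G$ is a graph such that $\pin(A)\in\cE(G)$ for every
$A\in\Sym(G)$, then $G$ is a forest.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short proof of
Theorem~\ref{Th_main}, together with both lemmas.

The substantial part is Claim~1. The only earlier proof that we know is
the original one, in Sections~4 and~5 of~\cite{BHL}. It first derives a
formula for $\cI(G)$ at a cut vertex. It then encodes $\cE(G)$ by
two-colored spanning forests, develops rules for sums and truncations of
sets of lattice points, and uses them to show that $\cE(G)$ obeys the
same formula. Finally it compares the two recursions. We replace all of
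these steps by one induction on a single matrix. Elimination at a leaf
either changes one diagonal entry or splits off a $2\times2$ block with
one eigenvalue of each sign. In the second event we mark the neighbor of
the leaf. The marked vertices turn out to be the $k$ vertices that the
definition of an elementary inertia asks us to delete.

The elimination steps themselves are well known. Elimination from the
leaves of a tree goes back to Parter~\cite{P}, and the same steps
underlie the algorithm of Jacobs and Trevisan~\cite{JT} for computing the
inertia of a given matrix on a tree; see~\cite{ABHOST} for the version
with arbitrary symmetric matrices. The $2\times2$ step is also Lemma~8 of
Arav, van der Holst, and Sinkovic~\cite{AHS}, who use it to prove a
cut-vertex formula for signed graphs. In a similar spirit, Fallat and
Parenteau~\cite{FP} prove the Parter--Wiener theorem with Schur
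complements. What we add is the observation that the set of vertices to
be deleted can be carried through the elimination.

In~\cite{BHL}, Claim~2 is deduced from a characterization of trees by
minimum semidefinite rank, which is quoted from earlier
work~\cite{vdH,BFH}. We instead write down the matrix that is needed. It
is a Laplacian with one negative edge weight, taken at the threshold of
semidefiniteness found by Zelazo and B\"urger~\cite[Theorem~III.3]{ZB};
the extra null vector at this threshold is recorded
in~\cite[Theorem~1]{FBS}.

The two lemmas are proved in Section~\ref{S2}. For the first we use the
perturbation of Arav, Hall, Li, and van der Holst~\cite[Lemma~1]{AHLH},
and for the second a shortened form of the construction in~\cite{BHL}.
Claim~1 is proved in Section~\ref{S3} and Claim~2 in Section~\ref{S4}.
Neither of these two proofs uses the lemmas.

Our notation is as follows.
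\begin{itemize}
\item $\comp(G)$ is the number of components of $G$.
\item $G-S$ is obtained from $G$ by deleting the vertices in $S$, and
$G-u$ means $G-\{u\}$.
\item $e_i$ is the standard basis vector of the vertex $i$.
\item The graph with no vertices is a forest with no components, and its
(empty) matrix has $\pi=\nu=\delta=0$.
\end{itemize}

We close the introduction with the two textbook facts about inertia that
we use~\cite[Chapter~4]{HJ}.

\begin{proposition}[Sylvester's law of inertia]
\label{P_Syl}
If $A$ is Hermitian and $P$ is invertible, then the congruent matrices
$A$ and $P^*AP$ have the same inertia.
\end{proposition}

\begin{proposition}[Interlacing]
\label{P_int}
If $B$ is obtained from a Hermitian matrix $A$ by deleting $k$ rows and
the corresponding columns, then $\pi(A)\le\pi(B)+k$ and
$\nu(A)\le\nu(B)+k$.
\end{proposition}

\section{The elementary inertias of a graph}
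\label{S2}

It is easier to work with the deleted vertices themselves than with the
numbers $\MD_k(G)$.

\begin{definition}
Let $r$ and $s$ be nonnegative integers with $r+s\le n$. A set
$S\subseteq V$ is a \textit{witness} for $(r,s)$ if
\[
|S|\le\min\{r,s\}\qquad\text{and}\qquad n-r-s\le\comp(G-S)-|S|.
\]
A witness for a matrix $A\in\Herm(G)$ is a witness for $\pin(A)$, that
is, a set $S$ with
\begin{equation}
\label{eq_wit}
|S|\le\min\{\pi(A),\nu(A)\}\qquad\text{and}\qquad
\delta(A)\le\comp(G-S)-|S|.
\end{equation}
\end{definition}

Since $\MD_k(G)$ is the maximum of $\comp(G-S)$ over $|S|=k$, the
following merely restates the definition of $\cE(G)$.

\begin{observation}
\label{Ob_wit}
A pair $(r,s)$ of nonnegative integers with $r+s\le n$ belongs to
$\cE(G)$ if and only if it has a witness.
\end{observation}

\begin{proof}[Proof of the Northeast Lemma]
By iteration, it is enough to show that if $A$ is singular, then a real
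diagonal change can raise either one of $\pi(A)$, $\nu(A)$ by $1$ while
fixing the other. Take a nonzero null vector $x$ of $A$. After
relabeling and scaling we have $x_1=1$. The matrix
$P=[\,x\ \ e_2\ \cdots\ e_n\,]$ is invertible and has first row $e_1^*$.
Hence, for real $t$,
\[
P^*(A+te_1e_1^*)P=[\,t\,]\oplus B,
\]
where $B$ is $A$ without its first row and column. Now compare $t=\pm1$
with $t=0$, using Proposition~\ref{P_Syl}.
\end{proof}

\begin{proof}[Proof of the Stars and Stripes Lemma]
Let $(r,s)\in\cE(G)$ have a witness $S$ of size $k$, and let the
components $G_1,\ldots,G_m$ of $G-S$ have $n_1,\ldots,n_m$ vertices. Then
$r-k$ and $s-k$ are nonnegative, and
\[
\sum_{i=1}^m(n_i-1)=n-k-m\le(r-k)+(s-k).
\]
So we can write $n_i-1=p_i+q_i$ with nonnegative integers satisfying
$\sum p_i\le r-k$ and $\sum q_i\le s-k$.

Let $A_i$ be the adjacency matrix of $G_i$, and let $\lambda_i$ be its
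$(p_i+1)$st largest eigenvalue, counted with multiplicity. Then
$A_i-\lambda_iI$ has at most $p_i$ positive and at most $q_i$ negative
eigenvalues. Form $A\in\Sym(G)$ from the adjacency matrix of $G$ by
placing $-\lambda_i$ on the diagonal at the vertices of $G_i$, for each
$i$. Deleting the rows and columns in $S$ leaves
$\bigoplus_i(A_i-\lambda_iI)$, so $\pi(A)\le r$ and $\nu(A)\le s$ by
Proposition~\ref{P_int}. The Northeast Lemma gives $(r,s)\in\cI(G)$.
\end{proof}

\section{The inertia set of a forest}
\label{S3}

\begin{proof}[Proof of Claim~1 of Theorem~\ref{Th_main}]
By Observation~\ref{Ob_wit}, we must find a set $S$
satisfying~\eqref{eq_wit} for each forest $F$ and each $A\in\Herm(F)$.
We use induction on the number of vertices. If there are none, take
$S=\emptyset$. Otherwise $F$ has a vertex $u$ of degree at most $1$.
Listing $u$ first, write
\[
A=\begin{bmatrix} a & b^*\\ b & B\end{bmatrix},
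\]
where the column $b$ has at most one nonzero entry.

\begin{case}
$a\ne0$.

Pivoting on $a$ shows that $A$ is congruent to $[\,a\,]\oplus A'$, where
$A'=B-a^{-1}bb^*$. Since $bb^*$ is diagonal, $A'\in\Herm(F-u)$. Let $S$
be a witness for $A'$. In passing from $A'$ to $A$, the number $\delta$
is unchanged, and $\pi$ and $\nu$ do not decrease. Also
$\comp(F-S)\ge\comp(F-u-S)$, because a vertex of degree at most $1$
cannot join two components. So $S$ is a witness for $A$.
\end{case}

\begin{case}
$a=0$ and $u$ is isolated.

Here $A=[\,0\,]\oplus B$ with $B\in\Herm(F-u)$. Let $S$ be a witness for
$B$. Restoring $u$ leaves $\pi$ and $\nu$ unchanged, and adds $1$ both to
$\delta$ and to the number of components. So $S$ is a witness for $A$.
\end{case}

\begin{case}
$a=0$ and $u$ has a neighbor $v$.

Listing $v$ second, we have
\[
A=\begin{bmatrix}
0 & \beta & 0\\
\overline{\beta} & d & w^*\\
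0 & w & A'
\end{bmatrix},
\qquad \beta\ne0,\quad A'\in\Herm(F'),\quad F'=F-\{u,v\}.
\]
Clearing $w$ with the first row and $w^*$ with the first column is a
congruence that changes no other entry. The leading $2\times2$ block has
determinant $-|\beta|^2<0$, and thus one eigenvalue of each sign.
Therefore
\[
\pi(A)=\pi(A')+1,\qquad \nu(A)=\nu(A')+1,\qquad \delta(A)=\delta(A').
\]
Let $S'$ be a witness for $A'$, and put $S=S'\cup\{v\}$. Then
$|S|\le\min\{\pi(A),\nu(A)\}$. The graph $F-S$ consists of $F'-S'$ and
the isolated vertex $u$, so
\[
\comp(F-S)-|S|=\comp(F'-S')-|S'|\ge\delta(A')=\delta(A).
\]
So $S$ is a witness for $A$.
\end{case}

This completes the induction.
\end{proof}

\begin{example}
Let $F$ be the star with center $v$ and leaves $u_1,u_2,u_3$, and let
$A\in\Herm(F)$ have diagonal entries $1,0,0$ at these leaves. Case~1
removes $u_1$, Case~3 removes $u_2$ and $v$, and Case~2 removes $u_3$.
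The inertia of $A$ is $(2,1,1)$, and the witness produced is $\{v\}$.
\end{example}

\section{Graphs with a cycle}
\label{S4}

A witness for a positive semidefinite matrix must be empty,
by~\eqref{eq_wit}. A positive semidefinite $A\in\Sym(G)$ with
$\delta(A)>\comp(G)$ therefore has no witness, and $\pin(A)\notin\cE(G)$.

\begin{proof}[Proof of Claim~2 of Theorem~\ref{Th_main}]
We construct such a matrix whenever $G$ has an edge $uv$ that lies on a
cycle. Let $L$ be the Laplacian matrix of the graph obtained by removing
this edge, that is, the real symmetric matrix with
\[
x^TLx=\sum_{ij\in E\setminus\{uv\}}(x_i-x_j)^2 .
\]
Removing $uv$ disconnects no component of $G$. Hence $\ker L$ consists of
the vectors that are constant on each component of $G$, and it has
dimension $\comp(G)$. The vector $y=e_u-e_v$ is orthogonal to $\ker L$,
so $y=Lz$ for some real vector $z\notin\ker L$. As $L$ is positive
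semidefinite, $\rho=z^TLz=y^Tz$ is positive. Put
\[
A=L-\rho^{-1}yy^T .
\]
Off the diagonal, $A$ agrees with $L$ except that
$a_{uv}=a_{vu}=\rho^{-1}$, so $A\in\Sym(G)$. By the Cauchy--Schwarz
inequality,
\[
(y^Tx)^2=(z^TLx)^2\le\rho\,x^TLx
\]
for every real $x$, so $A$ is positive semidefinite. Finally, $A$
annihilates $\ker L$, and $Az=y-y=0$. Thus $\delta(A)\ge\comp(G)+1$.
\end{proof}

Lemma~\ref{L_SS} gives $\cE(G)\subseteq\cI(G)\subseteq\hcI(G)$ for every
graph. With Theorem~\ref{Th_main} we obtain the full characterization,
over both fields.

\begin{corollary}
For a graph $G$, the following are equivalent:
\textup{(a)}~$G$ is a forest; \textup{(b)}~$\cI(G)=\cE(G)$;
\textup{(c)}~$\hcI(G)=\cE(G)$.
\end{corollary}

\end{document}
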